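\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tikz}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{conjecture}{Conjecture}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}
\newcommand{\dG}{\delta_G}
\newcommand{\Piv}{\mathcal{P}}
\newcommand{\Ot}{\tilde{O}}

\title{A Short Proof of the Space Lower Bound\\ for Pivot-Based Distance Oracles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a pivot-based $1$-hop approximate distance oracle (ADO), each vertex has at most $r$ pivots, and each estimate is the weight of a walk $u\to p_u\to p_v\to v$ of stored distances. Kadria and Roditty~[arXiv'26] proved that such an oracle with stretch $k$ needs $\Omega(m^{1+2/(k+1)}/(r^2\log n))$ space on sparse graphs, assuming the Erd\H{o}s girth conjecture for constant-degree graphs.

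We give a simpler proof of this theorem, for every real $k\ge1$ and every $r$. We draw a random path and test the oracle at just two of its vertices. The oracle's walk must visit both, the pivot jumps are unlikely to visit either, and a single hop visits few such pairs. A union bound finishes the proof.

The method also sharpens the known bounds. We replace $\log n$ by $\log(r+1)$, so the Thorup--Zwick oracle of any fixed stretch is optimal in this model up to a constant factor, under the same conjecture. For oracles with $\beta$ hops, we reduce the loss from $\log^{6-4/\beta}n$ to $\log^{3-2/\beta}n$.
\end{abstract}

\section{Introduction}

Consider an undirected graph $G=(V,E)$ with $n$ vertices, $m$ edges, and distance function $\dG$. An \emph{approximate distance oracle} (ADO) with \emph{stretch} $k\ge1$ answers a query $u,v\in V$ with a number between $\dG(u,v)$ and $k\,\dG(u,v)$. We are interested in the space that it needs when $m=O(n)$.

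For every integer $\ell\ge1$, Thorup and Zwick~\cite{TZ05} obtained stretch $2\ell-1$ in $O(\ell n^{1+1/\ell})$ space. P\v{a}tra\c{s}cu and Roditty~\cite{PR14} and P\v{a}tra\c{s}cu, Roditty, and Thorup~\cite{PRT12} added even and fractional stretches. On sparse graphs, all these oracles use $\Ot(m^{1+2/(k+1)})$ space, where $\Ot$ hides polylogarithmic factors.

Kadria and Roditty~\cite{KR26} identified a model that contains all of them. In an \emph{$r$-pivot $1$-hop ADO}, every vertex has at most $r$ \emph{pivots}. An estimate is the weight of a walk $u\to p_u\to p_v\to v$, where $p_u$ and $p_v$ are pivots of $u$ and $v$ (Definition~\ref{def:one}). The middle step is the \emph{hop}, and the outer steps are \emph{pivot jumps}. Their main theorem says that the exponent $1+\frac2{k+1}$ cannot be improved in this model.

\begin{restatable}[Kadria and Roditty~\cite{KR26}]{theorem}{thmmain}\label{thm:main}
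Let $k\ge1$ be a fixed real number, and assume Conjecture~\ref{conj:girth}. There is an infinite family of unweighted constant-degree graphs, with $m=\Theta(n)$, on which every $r$-pivot $1$-hop $k$-stretch ADO uses
\[
\Omega\!\left(\frac{m^{1+\frac{2}{k+1}}}{r^2\log n}\right)
\]
space. Neither the family nor the hidden constant depends on the integer $r\ge1$.
\end{restatable}

The proof in~\cite{KR26}, the only earlier one that we know of, is a charging argument. It determines how the three steps of the walk overlap the shortest path, and then reconstructs all the queries that a given hop can serve.

\begin{question}
Can Theorem~\ref{thm:main} be proved without analyzing these overlaps and without counting the queries served by a hop?
\end{question}

We show that it can. It is enough to ask which step of the walk visits each of two vertices on a random path. The entire proof consists of Lemma~\ref{lem:path} and Section~\ref{sec:one}, and it uses no outside result.

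\subsection{Sharper Bounds and More Hops}

Two further results follow from the same method. Neither is needed for Theorem~\ref{thm:main}. The first removes the factor $\log n$ when $r$ is constant.

\begin{restatable}{theorem}{thmsharp}\label{thm:sharp}
The bound of Theorem~\ref{thm:main} can be raised to $\Omega\big(m^{1+\frac{2}{k+1}}/(r^2\log(r+1))\big)$.
\end{restatable}

The Thorup--Zwick oracle has $\ell$ pivots per vertex, and the stretch-$2$ oracle of~\cite{PR14} has two pivots per vertex and size $O(n^{5/3})$ on sparse graphs (see~\cite[Appendix~A]{KR26}). Under Conjecture~\ref{conj:girth}, and for fixed $\ell$, Theorem~\ref{thm:sharp} shows that both are optimal in the model up to a constant factor.

The second result concerns oracles whose walks may use $\beta$ hops (Definition~\ref{def:beta}). Table~\ref{tab:lb} compares it with~\cite[Theorem~2]{KR26}.

\begin{restatable}{theorem}{thmbeta}\label{thm:beta}
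Let a real $k\ge1$ and an integer $\beta\ge1$ be fixed, and assume Conjecture~\ref{conj:girth}. On the graphs of Theorem~\ref{thm:main}, for all $r\ge1$, every $r$-pivot $\beta$-hop $k$-stretch ADO uses $\Omega\big(m^{1+\frac{2}{\beta(k+1)}}/(r^2\log^{3-2/\beta}n)\big)$ space.
\end{restatable}

\begin{table}[t]
\centering
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}llll@{}}
\toprule
\textbf{Hops} & \textbf{Loss in~\cite{KR26}} & \textbf{Loss here} & \textbf{Reference}\\
\midrule
$1$ & $r^2\log n$ & $r^2\log(r+1)$ & Theorem~\ref{thm:sharp}\\
$2$ & $r^2\log^3 n\,\log(r+1)$ & $r^2\log^2 n$ & Theorem~\ref{thm:beta}\\
$\beta$ & $r^2\log^{6-4/\beta}n$ & $r^2\log^{3-2/\beta}n$ & Theorem~\ref{thm:beta}\\
\bottomrule
\end{tabular}
\caption{Each lower bound is $\Omega(m^{1+2/(\beta(k+1))})$ divided by the stated loss, under Conjecture~\ref{conj:girth}.}
\label{tab:lb}
\end{table}

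\subsection{Related Work}

\paragraph{Distance oracles.}
For general oracles on sparse graphs, Sommer, Verbin, and Yu~\cite{SVY09} give a cell-probe lower bound with a much smaller exponent. The lower bounds of~\cite{PR14,PRT12} assume set-intersection hypotheses and concern stretch below $3$. On the algorithmic side, Chechik, Lifshitz, Kadria, and Roditty~\cite{CLKR26} recently gave, for unweighted graphs, a $2$-hop pivot-based oracle of size $\Ot(n^{1+1/\ell})$ with stretch $\ell$ and additive error $\ell-1$.

\paragraph{Sources of the ideas.}
From~\cite{KR26} we take the model, the hard graphs, the scale of the parameters $c$ and $t$ below, and the insight that $r$ pivots are of little help beyond distance about $\log r$. The use of girth to force a low-stretch walk along a path, with the condition that the girth exceeds $(k+1)c$, appears earlier in the hopset lower bound of Neiman and Shabat~\cite{NS22}. The uniformity of the subpaths of a random non-backtracking walk is standard; see, for example, Alon, Hoory, and Linial~\cite{AHL02}. Our contribution is the two-vertex test that replaces the charging argument, together with its two extensions.

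\paragraph{Organization.}
Section~\ref{sec:prelim} fixes the graphs and proves one lemma about them. Section~\ref{sec:overview} compares the old and new proofs. Section~\ref{sec:lb} proves the three theorems, and Section~\ref{sec:discussion} closes with remarks and an open problem.

\section{Preliminaries}\label{sec:prelim}

The graph $G$ is undirected and unweighted. For all $x,y\in V$ we fix a shortest path $P(x,y)$, with $P(y,x)$ its reverse, and we take it to be empty if $x$ and $y$ are not connected. The \emph{girth} of $G$ is the least length of a cycle.

\subsection{High-Girth Graphs}

The hypothesis of the three theorems is the following one from~\cite{KR26}, where it is attributed to~\cite{EJ08}.

\begin{conjecture}[Erd\H{o}s girth conjecture for constant-degree graphs]\label{conj:girth}
For some constants $d\ge3$ and $C\ge0$, there are arbitrarily large $d$-regular graphs whose girth is at least $2\log_{d-1}n-C$, where $n$ is the number of vertices.
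\end{conjecture}

From now on $G$ is a large graph of this kind, so $m=dn/2$. Let $q=d-1$, and let $c$ be the largest integer with $(k+1)c<2\log_q n-C$. Then
\begin{equation}\label{eq:c}
\operatorname{girth}(G)>(k+1)c\ge 2c,\qquad q^c=\Omega\big(n^{\frac2{k+1}}\big),\qquad 1\le c=O(\log n).
\end{equation}
Hidden constants depend only on $d$, $C$, $k$, and $\beta$.

\begin{lemma}[Random paths]\label{lem:path}
Let $(v_0,\dots,v_c)$ be uniformly random among the directed paths with $c$ edges in $G$.
\begin{enumerate}
\item[(a)] For $i\le j$, every walk from $v_0$ to $v_j$ with at most $kc$ edges visits $v_i$.
\item[(b)] For $i\ne j$, we have $\dG(v_i,v_j)=|i-j|$, and every fixed set $S\subseteq V\times V$ satisfies
\[
\Pr[(v_i,v_j)\in S]\le \frac{|S|}{n\,q^{|i-j|}}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The walk and the path have at most $(k+1)c$ edges in total, so their union is a tree. In this tree, $v_i$ is on the only path from $v_0$ to $v_j$.

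(b) As the girth exceeds $2c$, a path with at most $c$ edges is the unique shortest path between its ends, and a path with between $1$ and $c-1$ edges has exactly $q$ one-edge extensions at each end. Let $i<j$, by symmetry, and put $L=j-i$. There are $ndq^{L-1}\ge nq^L$ directed paths with $L$ edges. Each occurs as $(v_i,\dots,v_j)$ in exactly $q^{c-L}$ ways, so they are equally likely, and each is determined by its ends.
\end{proof}

\section{Technical Overview}\label{sec:overview}

\paragraph{The charging proof.}
Kadria and Roditty~\cite[Section~5.1]{KR26} consider the pairs $u,v$ at distance $c$ and a threshold $t\approx\log_q r$. They first discard the pairs for which the path to some pivot follows $P(u,v)$ for $t$ edges (their Claim~1.1). For each remaining pair, they locate the points where the two pivot paths branch off $P(u,v)$, show that the branches are disjoint, and deduce that the hop contains the whole middle segment (Claim~1.2). They then fix a hop, list the positions of the segment along it, and recover the possible $u$ and $v$ by counting in the subtrees at both ends of the segment (Claim~1.3).

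\paragraph{Two checkpoints.}
We draw a random path from $u$ to $v$ and mark two \emph{checkpoints}: $a$ at distance $t$ from $u$, and $b$ at distance $t$ from $v$ (Figure~\ref{fig:check}). The oracle's walk visits both. Hence either a pivot jump visits a checkpoint, or the hop visits both checkpoints. This dichotomy needs no information about the shape of the walk, so the branch points and the middle segment disappear from the proof.

Each alternative is an event about just \emph{two} vertices of the random path, and Lemma~\ref{lem:path}(b) bounds both in the same way. The bound for the first alternative plays the role of their Claim~1.1. It leaves the hops to visit half of all pairs $(a,b)$ at distance $c-2t$, and this already gives the theorem. We never return from $(a,b)$ to $(u,v)$, so no query is charged and no subtree is counted.

\begin{figure}[t]
\centering
\begin{tikzpicture}[v/.style={circle,draw,fill=white,minimum size=15pt,inner sep=0pt,font=\small}]
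\draw[gray,line width=1.6pt] (0,0)--(10,0) (1,0)--(1,1.2) (9,0)--(9,1.2);
\node[v] (u) at (0,0) {$u$};
\node[v] (v) at (10,0) {$v$};
\node[v,fill=red!20] at (2.4,0) {$a$};
\node[v,fill=red!20] at (7.6,0) {$b$};
\node[v] (x) at (1,1.2) {$p_u$};
\node[v] (y) at (9,1.2) {$p_v$};
\draw[dashed,thick,green!50!black] (u) to[bend left=30] (x) (y) to[bend left=30] (v);
\draw[dashed,thick,blue!65!black] (x) to[bend left=10] node[above,font=\small]{hop} (y);
\node[font=\small] at (1.2,-0.45) {$t$};
\node[font=\small] at (5,-0.45) {$c-2t$};
\node[font=\small] at (8.8,-0.45) {$t$};
\end{tikzpicture}
\caption{With probability at least $1/2$, both pivot jumps miss both checkpoints.}
\label{fig:check}
\end{figure}

\paragraph{The extensions.}
The factor $\log n$ counts the positions of $a$ along a hop. After one more unlikely event is excluded, only $O(t)$ positions remain, which gives Theorem~\ref{thm:sharp}. For Theorem~\ref{thm:beta}, we cut the random path into one block per step of the walk, and show that some step visits both ends of its own block.

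\section{Lower Bounds for Pivot-Based ADOs}\label{sec:lb}

\subsection{One Hop}\label{sec:one}

We begin with the model of~\cite{KR26}.

\begin{definition}[$r$-pivot $1$-hop $k$-stretch ADO]\label{def:one}
The oracle is given by an undirected graph $H=(V,E_H)$ with edge weights $w_H(x,y)\ge\dG(x,y)$, and by pivot sets $\Piv(x)\subseteq V$ with $x\in\Piv(x)$ and $|\Piv(x)|\le r$. Put $w_H(x,x)=0$, and $w_H(x,y)=\infty$ for all other non-edges. For all $u,v\in V$ there must be $p_u\in\Piv(u)$ and $p_v\in\Piv(v)$ with
\[
w_H(u,p_u)+w_H(p_u,p_v)+w_H(p_v,v)\le k\,\dG(u,v).
\]
The \emph{space} is $|E_H|$.
\end{definition}

A vertex isolated in $H$ would have no finite estimate to its neighbors in $G$, so $|E_H|\ge n/2$.

\thmmain*

\begin{proof}
Let $t$ be the least integer with $q^t\ge8r$. We prove that
\begin{equation}\label{eq:main}
|E_H|\ge\frac{n\,q^{c-2t}}{4kc}.
\end{equation}
Since $q^t<8qr$, the theorem then follows from~\eqref{eq:c}. If $c\le2t$, then~\eqref{eq:main} is weaker than $|E_H|\ge n/2$, so assume $c>2t$.

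Draw the random path of Lemma~\ref{lem:path}, and let $u=v_0$, $a=v_t$, $b=v_{c-t}$, and $v=v_c$. Take $p_u$ and $p_v$ as in Definition~\ref{def:one}. The paths $P(u,p_u)$, $P(p_u,p_v)$, and $P(p_v,v)$ form a walk from $u$ to $v$ with at most $kc$ edges. By Lemma~\ref{lem:path}(a), it visits $a$ and $b$.

Say that $x$ \emph{sees} $z$ if $z\in P(x,p)$ for some $p\in\Piv(x)$. A shortest path from $x$ has at most one vertex at each distance from $x$. So, at any given distance, there are at most $nr$ pairs $(x,z)$ in which $x$ sees $z$. The four pairs $(u,a)$, $(u,b)$, $(v,a)$, $(v,b)$ are each at distance at least $t$, and Lemma~\ref{lem:path}(b) gives
\begin{equation}\label{eq:sees}
\Pr[\,\text{$u$ or $v$ sees $a$ or $b$}\,]\le\frac{4r}{q^t}\le\frac12.
\end{equation}

Outside this event, $a$ and $b$ both lie on $P(p_u,p_v)$. This path has at most $kc$ edges, and $\{p_u,p_v\}\in E_H$ because $a\ne b$. There are at most $|E_H|$ such paths, and each contains at most $2kc$ ordered pairs at distance $c-2t$. By Lemma~\ref{lem:path}(b) again,
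\[
\frac12\le\frac{2kc\,|E_H|}{n\,q^{c-2t}},
\]
which is~\eqref{eq:main}.
\end{proof}

\subsection{Removing the Factor $\log n$}

Suppose that a hop $(x,y)$ is used with two first checkpoints $a$ and $a'$, where $a'$ is well ahead of $a$. Then $x$ is a pivot of a vertex near $a'$, and the path from $a'$ to $x$ runs back through $a$. On a random path this is unlikely.

\thmsharp*

\begin{proof}
Let $t$ be the least integer with $q^t\ge14r$, and let $L=c-2t$. By~\eqref{eq:c}, it suffices to prove $|E_H|\ge nq^L/(8(k+2)t)$, and as before we may assume $L\ge1$. Keep the notation $u,a,b,v$, and fix one choice of $(p_u,p_v)$ for each ordered pair $(u,v)$.

Say that $x$ \emph{nearly sees} $z$ if $z\in P(x,p)$, where $p$ is a pivot of a vertex at distance $t$ from $x$. There are at most $dq^{t-1}\le\frac32q^t$ such vertices for each $x$. So, at any given distance, there are at most $\frac32q^t\,nr$ pairs $(x,z)$ in which $x$ nearly sees $z$. Call the random path \emph{clean} if neither $u$ nor $v$ sees $a$ or $b$, and no $v_j$ with $j\ge3t$ nearly sees $a$. By~\eqref{eq:sees} and Lemma~\ref{lem:path}(b), it fails to be clean with probability at most
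\[
\frac{4r}{q^t}+\sum_{i\ge2t}\frac{3rq^t}{2q^i}\le\frac{7r}{q^t}\le\frac12.
\]

Consider a clean path, and let $(x,y)=(p_u,p_v)$. Both checkpoints lie on $P(x,y)$. Moreover, $a$ comes before $b$: the walk visits $a$ before reaching $b$ by Lemma~\ref{lem:path}(a), and $a\notin P(u,x)$. With $s=\dG(u,x)+\dG(y,v)$, we have $\dG(x,y)\le kc-s$ and $\dG(x,y)\le c+s$, so
\[
\dG(x,y)\le (k+1)c/2.
\]
This is less than half the girth, so each subpath of $P(x,y)$ is the unique shortest path between its ends.

\begin{claim}\label{cl:few}
Fix an ordered hop $(x,y)$, and let $A$ be the set of first checkpoints of the clean paths that use it. Then $|A|\le2(k+2)t$.
\end{claim}

\begin{proof}
Suppose that $a,a'\in A$ and that $a'$ is $i$ edges after $a$ on $P(x,y)$, where $2t\le i\le L$. Take a clean path $(v_0,\dots,v_c)$ that uses $(x,y)$ and has $v_t=a$. By uniqueness, $P(x,y)$ contains $v_t,\dots,v_{t+L}$ in this order, so $a'=v_{t+i}$, and also $a\in P(a',x)$. Since $a'\in A$, the vertex $x$ is a pivot of a vertex at distance $t$ from $a'$. Thus $v_{t+i}$ nearly sees $a$, which contradicts cleanness.

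Consequently, any $L+1$ consecutive vertices of $P(x,y)$ include at most $2t$ members of $A$. If $c\ge4t$, then $L\ge c/2$, and $\lceil k+1\rceil$ such blocks cover $P(x,y)$. If $c<4t$, then $P(x,y)$ has at most $2(k+1)t+1$ vertices altogether. The claim follows in both cases.
\end{proof}

The ordered hop and $a$ determine $b$. So, with probability at least $1/2$, the pair $(a,b)$ belongs to a fixed set of size at most $2|E_H|\cdot2(k+2)t$. Lemma~\ref{lem:path}(b) gives $\frac12\le4(k+2)t\,|E_H|/(nq^L)$, as needed.
\end{proof}

\subsection{General Hopbound}

The $\beta$-hop model of~\cite{KR26} concatenates $\beta$ walks of the kind in Definition~\ref{def:one}.

\begin{definition}[$r$-pivot $\beta$-hop $k$-stretch ADO]\label{def:beta}
Let $H$, $w_H$, $\Piv$, and the space be as in Definition~\ref{def:one}, but replace the stretch requirement by the following one. For all $u,v\in V$ there is a sequence $u=z_0,z_1,\dots,z_{3\beta}=v$ with $\sum_i w_H(z_{i-1},z_i)\le k\,\dG(u,v)$, such that $z_{3j+1}\in\Piv(z_{3j})$ and $z_{3j+2}\in\Piv(z_{3j+3})$ for $0\le j<\beta$. The steps $z_{3j+1}\to z_{3j+2}$ are the hops, and the others are pivot jumps.
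\end{definition}

A walk with fewer than $\beta$ hops fits this definition after padding with copies of $v$. Again $|E_H|\ge n/2$.

\thmbeta*

\begin{proof}
Let $t$ and $\rho$ be the least integers with $q^t\ge8r$ and $q^\rho\ge16\beta kcr$, and let $\sigma=\lfloor(c-2t-2(\beta-1)\rho)/\beta\rfloor$. We prove that
\begin{equation}\label{eq:beta}
|E_H|\ge\frac{n\,q^{\sigma}}{4\beta kc}.
\end{equation}
As $q^t=O(r)$ and $q^\rho=O(rc)$, we have $q^\sigma=\Omega\big(q^{c/\beta}/(r^2c^{2-2/\beta})\big)$, so the theorem follows from~\eqref{eq:c}. We may assume $\sigma\ge1$, since $|E_H|\ge n/2$.

Draw the random path of Lemma~\ref{lem:path}, and take the sequence $z_0,\dots,z_{3\beta}$ for $u=v_0$ and $v=v_c$. Cut the path into $3\beta$ consecutive blocks, one for each step. The first jump gets $t$ edges, each hop gets $\sigma$ edges, and each of the $2(\beta-1)$ inner jumps gets $\rho$ edges. The last jump gets the rest, which is at least $t$ edges. Let block $i$ run from $a_{i-1}$ to $a_i$.

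\begin{claim}\label{cl:block}
For some $i$, the path $P(z_{i-1},z_i)$ contains both $a_{i-1}$ and $a_i$.
\end{claim}

\begin{proof}
Let $W_i$ be the concatenation of $P(z_0,z_1),\dots,P(z_{i-1},z_i)$, which has at most $kc$ edges. Take the least $i\ge1$ such that $W_i$ visits $a_i$. It exists because $a_{3\beta}=v$. By Lemma~\ref{lem:path}(a), $W_i$ also visits $a_{i-1}$, which settles the case $i=1$. If $i>1$, then $W_{i-1}$ misses $a_{i-1}$ by minimality, and so it misses $a_i$ by Lemma~\ref{lem:path}(a). Both vertices therefore lie on the last path of $W_i$.
\end{proof}

We bound the probability of this event for each $i$ by Lemma~\ref{lem:path}(b). For the first and last steps, it implies that $u$ sees $a_1$, or that $v$ sees $a_{3\beta-1}$, and each of these has probability at most $r/q^t$. The path of any other step has at most $kc$ edges, so it contains at most $2kc$ ordered pairs at any positive distance. There are at most $nr$ possible paths for an inner jump, and at most $|E_H|$ for a nontrivial hop. By Claim~\ref{cl:block} and the union bound,
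\[
1\le\frac{2r}{q^t}+2(\beta-1)\,\frac{2kcr}{q^\rho}+\beta\,\frac{2kc\,|E_H|}{nq^\sigma}
\le\frac14+\frac14+\frac{2\beta kc\,|E_H|}{nq^\sigma},
\]
which gives~\eqref{eq:beta}.
\end{proof}

\section{Discussion}\label{sec:discussion}

\paragraph{On the girth hypothesis.}
Conjecture~\ref{conj:girth} serves only to make $c$ large. Inequality~\eqref{eq:main} holds unconditionally for every $d$-regular graph with $d\ge3$ and every integer $c\ge1$ such that the girth exceeds $(k+1)c$. Thus any constant-degree regular family of girth at least $\gamma\log_{d-1}n-O(1)$ gives the three theorems with $\gamma/(k+1)$ in place of $2/(k+1)$. The graphs of Lubotzky, Phillips, and Sarnak~\cite{LPS88} have $\gamma=4/3$, and~\cite{KR26} quotes a recent construction with $\gamma=8/5$.

\paragraph{Open problems.}
For constant $r$, Theorem~\ref{thm:sharp} has no logarithmic loss. For growing $r$, a loss remains, and it comes from Claim~\ref{cl:few}.

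\begin{problem}
Under Conjecture~\ref{conj:girth}, does every $r$-pivot $1$-hop $k$-stretch ADO for the graphs of Theorem~\ref{thm:main} need $\Omega(m^{1+2/(k+1)}/r^2)$ space?
\end{problem}

\paragraph{Use of AI.}
The proofs and the text of this paper were produced by Claude, an AI model.

\begin{thebibliography}{CLKR26}

\bibitem[AHL02]{AHL02}
N.~Alon, S.~Hoory, and N.~Linial.
The Moore bound for irregular graphs.
\emph{Graphs and Combinatorics}, 18(1):53--57, 2002.

\bibitem[CLKR26]{CLKR26}
S.~Chechik, G.~Lifshitz, A.~Kadria, and L.~Roditty.
Reading between the levels: new tools for the Thorup--Zwick hierarchy and their applications.
arXiv:2611.01297, 2026.

\bibitem[EJ08]{EJ08}
G.~Exoo and R.~Jajcay.
Dynamic cage survey.
\emph{Electronic Journal of Combinatorics}, DS16, 2008.

\bibitem[KR26]{KR26}
A.~Kadria and L.~Roditty.
A tight space lower bound for pivot-based distance oracles.
arXiv:2610.29624, 2026.

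\bibitem[LPS88]{LPS88}
A.~Lubotzky, R.~Phillips, and P.~Sarnak.
Ramanujan graphs.
\emph{Combinatorica}, 8(3):261--277, 1988.

\bibitem[NS22]{NS22}
O.~Neiman and I.~Shabat.
A unified framework for hopsets and spanners.
arXiv:2108.09673. Preliminary version in ESA 2022.

\bibitem[PR14]{PR14}
M.~P\v{a}tra\c{s}cu and L.~Roditty.
Distance oracles beyond the Thorup--Zwick bound.
\emph{SIAM Journal on Computing}, 43(1):300--311, 2014.

\bibitem[PRT12]{PRT12}
M.~P\v{a}tra\c{s}cu, L.~Roditty, and M.~Thorup.
A new infinity of distance oracles for sparse graphs.
In \emph{FOCS}, 2012.

\bibitem[SVY09]{SVY09}
C.~Sommer, E.~Verbin, and W.~Yu.
Distance oracles for sparse graphs.
In \emph{FOCS}, 2009.

\bibitem[TZ05]{TZ05}
M.~Thorup and U.~Zwick.
Approximate distance oracles.
\emph{Journal of the ACM}, 52(1):1--24, 2005.

\end{thebibliography}

\end{document}
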